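\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\begin{frontmatter}
\title{Scaling of the Parallel Multicanonical Algorithm beyond the Autocorrelation Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel multicanonical simulations merge the histograms of independent walkers. Their speedup saturates when the run of each walker becomes as short as its autocorrelation time. A single walker is hard to parallelize, because every spin flip depends on the total energy. We introduce a collective update for short-range spin systems with discrete energies. It samples the ensemble of any given weight function exactly and, for $V$ spins, needs $O(V)$ operations and $O(\ln V)$ parallel time. We prove that a constant number of these updates can replace a Metropolis sweep, whatever the weights and the free-energy barriers. On the square lattice, every integrated autocorrelation time is at most $1/2$ plus $24$ times its Metropolis value in sweeps. The range of linear speedup thus grows by a factor of order $V/\ln V$, in particular for the $8$-state Potts model and for multimagnetic Ising simulations. At a cost of the same order, the energy histogram is at least as accurate as that of the local algorithm for every run length.
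\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Flat-histogram methods, such as the multicanonical~\cite{Berg,Janke} and Wang--Landau~\cite{WL} algorithms, are standard tools for systems with first-order transitions or rugged free-energy landscapes. Zierenberg, Marenz and Janke~\cite{ZMJ} studied a parallel version in which independent walkers share their weights and merge their histograms. They found linear speedup up to $64$ cores for the Ising model. For the $8$-state Potts model the performance dropped from about $16$ cores on, and multimagnetic Ising simulations showed a similar drop. They traced this to hidden barriers (see also~\cite{NH}): the number of sweeps per core must exceed the autocorrelation time. Gross et al.~\cite{Gross} extended the scheme to more than $10^4$ walkers on graphics processors, where thermalization takes a growing share of each run. Energy windows~\cite{REWL} and irreversible dynamics~\cite{VogelLi} can shorten the runs, but each walker remains serial.

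To pass this limit, one would like to spread a walker over many cores. The obstacle is that each acceptance probability depends on the outcome of all earlier updates through the total energy~\cite{Gross}. Rummukainen~\cite{Rummukainen} avoided this with demons. The spins then see a weight convolved with the demon density of states, and the efficiency was assessed numerically. For continuous fields one may use hybrid Monte Carlo~\cite{Arnold}. General parallel methods with proven efficiency need regularity, such as a bounded Dobrushin influence matrix~\cite{LiuYin} or a smooth target density~\cite{Grazzi}. Noisy multicanonical weights need not have it, since one flip may change the acceptance probabilities at all sites by a finite amount. Closest to our analysis, Lee~\cite{Lee} proved that a heat bath on $k$ random sites enlarges the spectral gap by a factor of order $k$. He implemented such steps for Ising and $p$-spin models at high temperature.

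We give an exact update for arbitrary weights that has linear cost and logarithmic parallel time, and we prove that it loses at most a constant factor against a local sweep for every observable. To our knowledge, no earlier method has these properties. All results are analytical, and we report no simulations.

\section{Multicanonical Algorithm}
\label{sec:muca}

Consider $V$ spins $s_i\in\{0,\dots,q-1\}$ with an integer-valued energy $E(s)$. The simulation samples
\begin{equation}\label{eq:pi}
 \pi(s)=Z^{-1}\,W(E(s))\,e^{-U(s)} .
\end{equation}
In the multicanonical case $U=0$, and the histogram is flat if $W$ is the inverse density of states. The factor $e^{-U}$ lets us include multimagnetic simulations. The weights are improved iteratively from the measured histograms, for instance by $W^{(n+1)}(E)=W^{(n)}(E)/H^{(n)}(E)$, and canonical averages follow by reweighting. Since intermediate weights are rough, we allow any $W\ge0$. We assume only that single-spin changes connect the configurations with $\pi(s)>0$, of which there are at least two.

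Our reference is the local Metropolis algorithm. Each site is updated at random times with rate one, so that a unit of time is a sweep. A new value is proposed uniformly and accepted with probability $r(s,s')=\min\{1,\pi(s')/\pi(s)\}$. The evolution operator is $e^{-t\LL}$, with
\begin{equation}\label{eq:L}
 (\LL g)(s)=\frac1{q-1}\sum_i\sum_{a\ne s_i} r(s,s^{i,a})\,[g(s)-g(s^{i,a})],
\end{equation}
where $s^{i,a}$ is $s$ with spin $i$ set to $a$. We write $\langle f,g\rangle=\sum_s\pi(s)f(s)g(s)$ and $\|f\|^2=\langle f,f\rangle$. Detailed balance gives
\begin{equation}\label{eq:dirichlet}
 2\langle g,\LL g\rangle=\frac1{q-1}\sum_s\pi(s)\sum_i\sum_{a\ne s_i} r(s,s^{i,a})\,[g(s)-g(s^{i,a})]^2 .
\end{equation}
Operator inverses and inequalities always refer to functions with mean zero. For such a function $f$, the integrated autocorrelation time is
\[
 \tau_{\rm int}(f)=\langle f,\LL^{-1}f\rangle/\|f\|^2 .
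\]
Its maximum over $f$ is the relaxation time $\tau_{\rm rel}$, the inverse spectral gap. The usual version with exactly $V$ random updates per sweep has the same gap per sweep, and its $\tau_{\rm int}$ is smaller by $1/(2V)$.

\subsection*{Parallel Version}

As in~\cite{ZMJ}, we run $p_{\rm w}$ walkers with identical weights and merge their histograms after each iteration. In addition, each walker now uses $p_{\rm d}$ cores, so that there are $p=p_{\rm w}p_{\rm d}$ in total.

Let $E$ and $U$ be sums of single-site and nearest-neighbor terms on a graph in which site $i$ has $z_i\le z$ neighbors, $z\ge1$. We assume that any single-spin change alters $(E,U)$ by $\pm(d_c,u_c)$ for one of $K$ \emph{classes} $c$, where $0\le d_c\le D$. Given the neighbors of a site, two of its values are called \emph{lower} and \emph{upper} if passing from the first to the second changes $(E,U)$ by $+(d_c,u_c)$. If both changes vanish, the smaller value is the lower one. A collective update consists of five steps.

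\begin{enumerate}
\item Every site draws a uniform random number and is \emph{active} if this number exceeds those of all its neighbors. Every site also draws a trial value $a_i\ne s_i$ uniformly. The \emph{frame} $F$ consists of the active set $A$, the spins outside $A$, and the unordered pairs $\{s_i,a_i\}$ for $i\in A$.

\item No two active sites are neighbors, so $F$ determines the class $c(i)$ of each active pair. Count the number $n_c$ of active sites in class $c$, and the number $k_c=k_c(s)$ of these that are in the upper state. Then $E(s)=E_F+\sum_cd_ck_c$, where $E_F$ depends only on $F$.

\item For each class set $y_c=k_c+\eta_c$, with independent integers $\eta_c$ drawn from the \emph{window}
\begin{equation}\label{eq:window}
 \chi_c(\eta)\propto\max\{w_c-|\eta|,0\}^2,\qquad w_c=\lceil4\sqrt{n_c}\,\rceil+2 .
\end{equation}

\item Draw new counts $(k'_1,\dots,k'_K)$ with probability proportional to
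\begin{equation}\label{eq:counts}
 W\Big(E_F+\sum_cd_ck'_c\Big)\prod_c\omega_c(k'_c),\qquad
 \omega_c(k)=\binom{n_c}{k}e^{-u_ck}\chi_c(y_c-k).
\end{equation}

\item In each class, put a uniformly random subset of $k'_c$ sites into the upper state and the others into the lower state.
\end{enumerate}

The first three steps generate an auxiliary variable $Y=(F,y_1,\dots,y_K)$. In equilibrium its joint distribution with $s$ is
\begin{equation}\label{eq:joint}
 \Prob(s,Y)=\pi(s)\,\Prob(A)\,(q-1)^{-|A|}\prod_c\chi_c\big(y_c-k_c(s)\big)
\end{equation}
if $s$ is compatible with $F$, and zero otherwise. Summing over the configurations with given counts yields \eqref{eq:counts}. The last two steps therefore draw $s$ from its conditional distribution given $Y$.

Write $\bar h(Y)=\EE[h(s)\mid Y]$. The transition operator is $(Ph)(s)=\EE[\bar h(Y)\mid s]$, so that $\langle h,Ph'\rangle=\EE[\bar h\,\bar h']$. Hence $P$ satisfies detailed balance with respect to $\pi$, its eigenvalues lie in $[0,1]$, and
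\begin{equation}\label{eq:formP}
 \langle h,(1-P)h\rangle=\EE\big[(h(s)-\bar h(Y))^2\big].
\end{equation}
There is no rejection step. Instead of a single entry, each update adds the whole conditional distribution $\Prob(E\mid Y)$ to the histogram.

Several ingredients are known. The selection of active sites is Luby's rule~\cite{Luby}, used for sampling in~\cite{FSY}. Drawing a total first and then distributing it appears in~\cite{Rummukainen,Tarlow}, and conditional measurements are analyzed in~\cite{LWK}. Adding noise and then conditioning on it, as in step 3, resembles the proximal sampler~\cite{CCSW}. Here the windows make step 4 as cheap as a sweep, while Theorem~\ref{thm:main} will show that they cost only a constant factor in autocorrelation time.

\section{Systems and Implementation Issues}
\label{sec:system}

The three square-lattice simulations of~\cite{ZMJ} satisfy our assumptions with $z=4$. Let $\mathcal H$ be the Hamiltonian and $J$ its coupling constant.
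\begin{itemize}
\item For the Ising model, $E$ is $\mathcal H/4J$ up to a constant, and $d_c=0,1,2$.
\item For the $q$-state Potts model, $E=\mathcal H/J$ and $d_c=0,\dots,4$.
\item For multimagnetic Ising simulations, $E$ is the number of up spins and $U=\beta\mathcal H$. Then $d_c=1$ and $u_c/\beta J=0,\pm4,\pm8$.
\end{itemize}
Higher dimensions and $\pm J$ spin glasses are covered in the same way. Below, $z$, $q$, $K$, $D$ and the $u_c$ are fixed. Implied constants may depend on them, but not on $V$ or $W$.

We count time on a shared-memory machine, with unit cost for real arithmetic, elementary functions, table access and uniform random numbers. Sums and prefix sums of $m$ numbers take $O(m)$ operations and $O(\ln m)$ parallel time~\cite{JaJa}. This covers steps 1--3.

Step 4 is carried out with the tables
\begin{equation}\label{eq:tables}
 G_0(e)=\delta_{e,0},\qquad G_c(e)=\sum_k\omega_c(k)\,G_{c-1}(e-d_ck),\quad c=1,\dots,K .
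\end{equation}
Each $\omega_c$ is supported on an interval of at most $2w_c-1=O(\sqrt V)$ integers, so each $G_c$ is supported on an interval of length $O(\sqrt V)$. A table thus requires $O(\sqrt V)$ independent sums of $O(\sqrt V)$ terms. Without the windows this direct evaluation would take $O(V^2)$ operations.

The new energy $E'$ is drawn from $\Prob(E'\mid Y)\propto W(E')G_K(E'-E_F)$, which is also the contribution to the histogram. Next, $k'_K$ is drawn with weight $\omega_K(k)G_{K-1}(E'-E_F-d_Kk)$, and so on backwards through the classes. All terms in \eqref{eq:tables} are non-negative, so they can be handled as logarithms without cancellations. The binomial coefficients come from a table of factorials computed once.

For step 5, the active sites draw fresh random numbers, and the $k'_c$ smallest ones in each class are selected. Selection among $m$ numbers is possible with $O(m)$ operations in $O(\ln m)$ parallel time~\cite{Han}. Altogether, one collective update on $p_{\rm d}$ cores takes the time
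\begin{equation}\label{eq:cost}
 O\!\left(V/p_{\rm d}+\ln V\right).
\end{equation}

\section{Performance and Scaling}
\label{sec:scaling}

We first compare a collective update with a local sweep, in equilibrium and then from an arbitrary start. Afterwards we combine the comparison with \eqref{eq:cost} to obtain the speedup.

\begin{theorem}\label{thm:main}
For every weight function $W$,
\begin{equation}\label{eq:main}
 (1-P)^{-1}\le1+C\,\LL^{-1},\qquad C=4z+\frac{2z(z-1)}{z+2}+\frac{3(z+1)}4 .
\end{equation}
On the square lattice $C=23.75$.
\end{theorem}

In units of collective updates, the integrated autocorrelation time is $\langle f,(1-P)^{-1}f\rangle/\|f\|^2-1/2$. For every observable the theorem therefore gives
\begin{equation}\label{eq:times}
 \tau_{\rm int}^{\rm coll}(f)\le\tfrac12+C\,\tau_{\rm int}(f),\qquad
 \tau_{\rm rel}^{\rm coll}\le1+C\,\tau_{\rm rel}.
\end{equation}
Any other single-site update with detailed balance, such as the heat bath, has transition rates at most $r(s,s')$. By \eqref{eq:dirichlet} its generator is at most $(q-1)\LL$, so \eqref{eq:main} holds for it with $(q-1)C$ in place of $C$.

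\begin{proof}
We use a form of Thomson's principle for electrical networks~\cite{DS}. Given $f$ with mean zero, we construct a function $\xi(s,Y)$ such that
\begin{equation}\label{eq:three}
 \EE[\xi\mid Y]=0,\qquad \EE[\xi\mid s]=f(s),\qquad
 \EE[\xi^2]\le\|f\|^2+C\langle f,\LL^{-1}f\rangle .
\end{equation}
This suffices. The first two properties give $\langle f,h\rangle=\EE[\xi\,(h-\bar h)]$ for every $h$. By \eqref{eq:formP} and the Cauchy--Schwarz inequality,
\[
 \langle f,h\rangle^2\le\EE[\xi^2]\;\langle h,(1-P)h\rangle .
\]
The choice $h=f$ shows that $1-P$ is invertible, and $h=(1-P)^{-1}f$ then gives \eqref{eq:main}.

\emph{The windows.} We drop the class index for the moment. The normalizing sum in \eqref{eq:window} is $w(2w^2+1)/3$. For $\sigma=\pm1$ let
\[
 \psi^\sigma(\eta)=\min\{1,\chi(\eta-\sigma)/\chi(\eta)\}.
\]
Since $\chi$ is symmetric and unimodal, the mean of $\psi^\sigma$ under $\chi$ is
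\[
 \theta=\sum_\eta\min\{\chi(\eta),\chi(\eta-\sigma)\}=1-\chi(0)\ge1-\frac3{2w}>0 .
\]
We have $\psi^\sigma<1$ only if the step from $\eta$ to $\eta-\sigma$ leads away from the origin. This happens once for each $j=w-|\eta|\in\{1,\dots,w\}$, and then $1-\psi^\sigma=(2j-1)/j^2\le2/j$. Hence
\[
 \EE\big[(1-\psi^\sigma)^2\big]\le\frac{3}{w(2w^2+1)}\sum_{j=1}^wj^2\,\frac4{j^2}\le\frac6{w^2}.
\]
The variance $v$ of $\psi^\sigma/\theta$ is the same for both signs and is at most $6/(w-3/2)^2$. With our choice of $w_c$,
\begin{equation}\label{eq:v}
 n_cv_c\le3/8 .
\end{equation}

\emph{The active set.} Site $i$ is active with probability $1/(z_i+1)$. Put $X_i=(z_i+1)\mathbf 1_{i\in A}$, so that $\EE X_i=1$. Then $\Var X_i=z_i$, and $\Cov(X_i,X_j)=-1$ for neighbors.

Now let $i\ne j$ be non-neighbors with $m_{ij}$ common neighbors. The two sites and their neighbors form a set of $z_i+z_j+2-m_{ij}$ sites. Both are active exactly if one of them carries the largest number in this set and the other exceeds its own neighbors. Therefore
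\[
 \Prob(i,j\in A)=\frac1{z_i+z_j+2-m_{ij}}\Big(\frac1{z_i+1}+\frac1{z_j+1}\Big),
\]
and, because $m_{ij}\le z_j$,
\[
 0\le\Cov(X_i,X_j)=\frac{m_{ij}}{z_i+z_j+2-m_{ij}}\le\frac{m_{ij}}{z_i+2}.
\]
Since $\sum_jm_{ij}\le z_i(z-1)$, the absolute row sums of the covariance matrix are at most
\begin{equation}\label{eq:Gamma}
 \Gamma=2z+\frac{z(z-1)}{z+2}.
\end{equation}
The same number bounds its eigenvalues. Note that $\Gamma\ge z+1$.

\emph{The function $\xi$.} Let $g=\LL^{-1}f$. Write $s^i=s^{i,a_i}$ and
\[
 b_i=r(s,s^i)\,[g(s)-g(s^i)],
\]
with $b_i=0$ if $\pi(s^i)=0$. For an active site, let $\sigma_i=\pm1$ be the change of $k_{c(i)}$ from $s$ to $s^i$, and let $\psi_i=\psi^{\sigma_i}_{c(i)}(\eta_{c(i)})$. Define
\begin{equation}\label{eq:xi}
 \xi(s,Y)=\sum_{i\in A}(z_i+1)\,b_i\,\frac{\psi_i}{\theta_{c(i)}} .
\end{equation}

Fix $Y$ and $i\in A$, and let $c=c(i)$. By \eqref{eq:joint}, the product $\Prob(s,Y)\,r(s,s^i)\,\psi_i$ equals
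\[
 \min\{\pi(s),\pi(s^i)\}\,\min\big\{\chi_c(y_c-k_c(s)),\,\chi_c(y_c-k_c(s^i))\big\}
\]
times factors that are the same for $s$ and $s^i$. It is thus symmetric under the exchange of $s$ and $s^i$, while $g(s)-g(s^i)$ is antisymmetric. The terms cancel in pairs, so $\EE[\xi\mid Y]=0$.

Averaging instead over the $\eta_c$ gives
\[
 \xi_0=\EE[\xi\mid s,F]=\sum_iX_ib_i .
\]
Given $s$, the $b_i$ are independent of each other and of $A$. By \eqref{eq:L}, $\EE[\xi\mid s]=\sum_i\EE[b_i\mid s]=(\LL g)(s)=f(s)$.

\emph{The variance.} Given $s$ and $F$, different classes contribute independently to \eqref{eq:xi}. Within a class we use the triangle inequality for standard deviations, then the Cauchy--Schwarz inequality and \eqref{eq:v}:
\[
 \Var(\xi\mid s,F)\le\sum_cv_c\Big(\sum_{i\in A:\,c(i)=c}(z_i+1)|b_i|\Big)^2
 \le\frac38\sum_{i\in A}(z_i+1)^2b_i^2 .
\]
Let $B(s)=\sum_i\EE[b_i^2\mid s]$. The mean of the right-hand side given $s$ is at most $\frac38(z+1)B(s)$. Conditioning on $A$ and using \eqref{eq:Gamma}, we also find
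\[
 \Var(\xi_0\mid s)=\sum_i(z_i+1)\Var(b_i\mid s)
 +\sum_{i,j}\Cov(X_i,X_j)\,\EE[b_i\mid s]\,\EE[b_j\mid s]\le\Gamma B(s).
\]
Finally, $r^2\le r$ and \eqref{eq:dirichlet} give $\EE B\le2\langle g,\LL g\rangle=2\langle f,\LL^{-1}f\rangle$. Hence
\[
 \EE[\xi^2]=\|f\|^2+\EE\Var(\xi\mid s)\le\|f\|^2+\Big(2\Gamma+\tfrac34(z+1)\Big)\langle f,\LL^{-1}f\rangle ,
\]
which completes \eqref{eq:three}.
\end{proof}

A walker may also start far from equilibrium. We measure the distance of a distribution $\mu$ from equilibrium by $\|\mu/\pi-1\|$. The thermalization time $T$ is the first time at which this distance is at most $1/e$ for every initial configuration. Let $\pi_*$ be the smallest positive value of $\pi$, and let $\ln_+x=\max\{\ln x,0\}$.

\begin{theorem}\label{thm:therm}
With $\ell=2+\ln(1+1/\pi_*)$, the thermalization times of the two algorithms satisfy
\begin{equation}\label{eq:therm}
 T^{\rm coll}\le\Big\lceil\big(1+\tfrac14\ln_+\ln\pi_*^{-1}\big)\,(5CT+\ell)\Big\rceil .
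\end{equation}
\end{theorem}

\begin{proof}
Let $\Ent(g^2)=\sum_s\pi g^2\ln(g^2/\|g\|^2)$. The logarithmic Sobolev constant of $\LL$ is $\alpha=\inf\langle g,\LL g\rangle/\Ent(g^2)$, taken over non-constant $g$. Every finite irreducible reversible chain in continuous time satisfies~\cite{DSC}
\begin{equation}\label{eq:DSC}
 \tau_{\rm rel}\le\frac1{2\alpha}\le T\le\frac{1+\frac14\ln_+\ln\pi_*^{-1}}{\alpha}.
\end{equation}
We also use Rothaus' inequality~\cite{Rothaus}: $\Ent((f+a)^2)\le\Ent(f^2)+2\|f\|^2$ for $f$ with mean zero and any constant $a$.

Define a norm by
\[
 \|f\|_*^2=\sup_\varphi\sum_s\pi f^2\,[2+\ln(1+\varphi)],
\]
where $\varphi\ge0$ has mean one. Then
\[
 \Ent(f^2)+2\|f\|^2\le\|f\|_*^2\le\Ent(f^2)+(2+\ln2)\|f\|^2,\qquad \|f\|_*^2\le\ell\,\|f\|^2 .
\]
The first bound follows from the choice $\varphi=f^2/\|f\|^2$. The second is Jensen's inequality, because $1+\varphi$ has mean two. The third uses $\varphi\le1/\pi_*$. For $g$ with mean zero, the second bound and \eqref{eq:DSC} give
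\[
 \|g\|_*^2\le\alpha^{-1}\big(2+\tfrac12\ln2\big)\langle g,\LL g\rangle\le5T\langle g,\LL g\rangle .
\]

Given $f$ with mean zero, take $g=C(C+\LL)^{-1}f$. Inverting \eqref{eq:main}, we obtain
\[
 C^{-1}\langle g,\LL g\rangle+\|f-g\|^2=\langle f,\LL(C+\LL)^{-1}f\rangle\le\langle f,(1-P)f\rangle .
\]
The triangle and Cauchy--Schwarz inequalities now yield
\[
 \Ent((f+a)^2)\le\big(\|g\|_*+\|f-g\|_*\big)^2\le(5CT+\ell)\,\langle f,(1-P)f\rangle .
\]
So $1-P$ has a logarithmic Sobolev constant of at least $1/(5CT+\ell)$, and \eqref{eq:DSC} bounds the thermalization time of $e^{-t(1-P)}$. The eigenvalues of $P$ obey $0\le\lambda\le e^{-(1-\lambda)}$. Hence $P^N$ leaves a distance no larger than $e^{-N(1-P)}$ does, and \eqref{eq:therm} follows.
\end{proof}

Suppose that the histogram is flat in the sense that each of the $R$ accessible energies has probability at least $1/(2R)$, with $R$ of order $V$. Then $\ln\pi_*^{-1}=O(V)$. Moreover $\Var E\ge(R^2-1)/24$ and $\langle E,\LL E\rangle\le VD^2/2$, so that
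\begin{equation}\label{eq:diffusive}
 T\ge\tau_{\rm rel}\ge\frac{R^2-1}{12VD^2}
\end{equation}
is at least of order $V$. In this case \eqref{eq:therm} becomes $T^{\rm coll}=O(T\ln V)$.

We now turn to the speedup. Consider an iteration that requires $M_1$ sweeps of statistics in total. Each walker is first thermalized for $M_{\rm th}=b\,\tau_{\rm rel}$ sweeps, $b\ge1$, which reduces its distance from equilibrium by at least a factor $e^{-b}$. We neglect the merging of histograms in both schemes, since it occurs once per iteration. With $p$ local walkers the time is $V(M_{\rm th}+M_1/p)$, and the speedup is
\begin{equation}\label{eq:old}
 S_p=\frac{M_{\rm th}+M_1}{M_{\rm th}+M_1/p}<1+p^*,\qquad p^*=\frac{M_1}{M_{\rm th}} .
\end{equation}
This expresses the limit described in~\cite{ZMJ,Gross}. We have $S_p\ge p/2$ for $p\le p^*$, but further walkers gain little.

By \eqref{eq:times}, $\lceil b(1+C\tau_{\rm rel})\rceil$ collective updates guarantee the same reduction of the distance. By Theorem~\ref{thm:quality} below, $2\lceil CM_1/p_{\rm w}\rceil$ further updates give a histogram whose equilibrium covariance is no larger than that of $M_1/p_{\rm w}$ sweeps.

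To absorb the rounding, note that $\tau_{\rm rel}\ge1/2$. Indeed, if $s_i=a$ has probability $x\in(0,1)$, its indicator $f$ satisfies $\langle f,\LL f\rangle\le\min\{x,1-x\}\le2\Var f$. The total number of collective updates per walker is therefore at most $(2C+8)(M_{\rm th}+M_1/p_{\rm w})$. Multiplying by \eqref{eq:cost} gives our scaling result.

\begin{theorem}\label{thm:speedup}
There is a constant $\kappa>0$, independent of $V$ and $W$, such that the speedup of an iteration over one local walker satisfies
\begin{equation}\label{eq:new}
 S(p_{\rm w},p_{\rm d})\ge\kappa\,p_{\rm d}\,S_{p_{\rm w}}\qquad\text{for }p_{\rm d}\le V/\ln V .
\end{equation}
In particular $S\ge\kappa p/2$ if also $p_{\rm w}\le p^*$. The speedup is thus linear up to the order of $p^*V/\ln V$ cores, instead of $p^*$.
\end{theorem}

No assumption on the barriers enters, so this applies equally to the Ising, Potts and multimagnetic simulations.

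The whole recursion can be compared in the limit of many walkers, where each one is thermalized and then contributes the energy of one configuration per iteration. Suppose that the weights met in the recursion have $\ln\pi_*^{-1}=O(V)$ and $T\le T_{\max}$. If the final weights are flat, $T_{\max}$ is at least of order $V$ by \eqref{eq:diffusive}. Let $b$ be an integer.

After $bT_{\max}$ sweeps, or $O(bT_{\max}\ln V)$ collective updates, every walker is within $e^{-b}/2$ of $\pi$ in total variation, whatever its start. The two schemes can then be coupled to produce identical weights for $N_{\rm iter}$ iterations, except with probability at most $N_{\rm iter}\,p_{\rm w}e^{-b}$. With $p_{\rm d}$ of order $V/\ln V$, the time until convergence drops from $N_{\rm iter}\,bT_{\max}V$ to $O(N_{\rm iter}\,bT_{\max}\ln^2V)$.

\section{Quality}
\label{sec:quality}

Ratios of autocorrelation times control only long runs, whereas a parallel iteration consists of short ones. The local algorithm also records the energy after every spin update, so it makes far more entries than a collective run. The conditional measurement of Sec.~\ref{sec:muca} compensates for both effects.

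\begin{theorem}\label{thm:quality}
Start both algorithms in equilibrium. Let $t>0$, and let $N\ge2Ct$ be even. The normalized histogram $N^{-1}\sum_{j=1}^N\Prob(E\mid Y_j)$ of $N$ collective updates has the same mean as the time-averaged histogram of $t$ local sweeps. Every linear combination of its bins has a variance no larger than in the local run.
\end{theorem}

\begin{proof}
Both means equal the energy distribution under $\pi$. A linear combination of bins corresponds to a function $f$ of the energy, which we may take to have mean zero. We will twice use
\begin{equation}\label{eq:pade}
 \frac{1-e^{-y}}y\le\frac1{1+y/2}\qquad(y>0),
\end{equation}
which is equivalent to $\tanh(y/2)\le y/2$.

The variance of the local time average is $\langle f,\phi(t\LL)f\rangle$, where
\[
 \phi(y)=\frac2y\Big(1-\frac{1-e^{-y}}y\Big)\ge\frac1{1+y/2}.
\]

The collective run averages $\bar f(Y_j)$. The construction of $P$ from two conditional expectations gives $\EE[\bar f(Y_j)\bar f(Y_l)]=\langle f,P^{|j-l|+1}f\rangle$, as in~\cite{LWK}. The variance is thus $\langle f,\phi_N(P)f\rangle$, with
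\[
 \phi_N(\lambda)=N^{-2}\sum_{j,l=1}^N\lambda^{|j-l|+1}.
\]
Each value of $|j-l|$ occurs at most $2N$ times among the $N^2$ terms, and the powers of $\lambda$ decrease. For $0<\lambda<1$, put $x=\lambda/(1-\lambda)$ and $m=N/2$. Since $\lambda=(1+1/x)^{-1}\ge e^{-1/x}$, we obtain from \eqref{eq:pade}
\[
 \phi_N(\lambda)\le\frac1m\sum_{k=1}^m\lambda^k=\frac xm(1-\lambda^m)\le\frac xm\big(1-e^{-m/x}\big)\le\frac{4x}{4x+N}.
\]
The final bound also holds for $\lambda=0$.

Theorem~\ref{thm:main} states that $P(1-P)^{-1}\le C\LL^{-1}$. The function $x\mapsto4x/(4x+N)=1-N/(4x+N)$ preserves the order of positive operators, because inversion reverses it. Therefore
\[
 \phi_N(P)\le\Big(1+\frac{N\LL}{4C}\Big)^{-1}\le\Big(1+\frac{t\LL}2\Big)^{-1}\le\phi(t\LL). \qedhere
\]
\end{proof}

Merging $p_{\rm w}$ independent walkers divides the covariance by $p_{\rm w}$. Since $y\phi(y)$ increases with $y$, we have $\phi(y/p_{\rm w})/p_{\rm w}\le\phi(y)$. The merged collective histogram in Theorem~\ref{thm:speedup} is thus also at least as accurate as one serial run of $M_1$ sweeps.

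In a production run, a reweighted average is a ratio of two means. To leading order in the run length, its error is that of the mean of a single observable, to which the same bounds apply. For functions of the energy we may use Theorem~\ref{thm:quality}. Other observables can be measured directly after each collective update. A local run measured once per sweep has an integrated autocorrelation time of at least $\max\{1/2,\tau_{\rm int}\}$, because its autocorrelation function is non-negative and convex. By \eqref{eq:times}, $C+1$ collective updates per sweep then give an asymptotic variance that is no larger.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the dependence on the total energy does not force a multicanonical walker to run serially. For any weights, a sweep can be replaced by a constant number of exact collective updates, each of linear cost and logarithmic parallel time. Combined with the merging of histograms, this extends the range of linear speedup by a factor of order $V/\ln V$, at no loss in the accuracy of the histograms. The weight recursion itself needs no change. Since $W$ may vanish outside an interval, the result also covers fixed weights on energy windows.

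The method makes each sweep faster, but it is not designed to remove hidden barriers, and autocorrelation times may still grow exponentially with the linear system size~\cite{NH}. Our comparison is with reversible updates at random sites, and the constant $\kappa$ on real hardware remains to be measured. We have compared the number of iterations only in the limit of many walkers. For real-valued energies the division into finitely many classes fails, and it is open whether an update with linear cost and the same guarantee exists.

\end{document}
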